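# Latent Threshold Effects Are Testable under Unknown Heteroskedasticity and Unknown Measurement Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Economic time series are often both conditionally heteroskedastic and measured with error. We ask whether a single noisy series reveals if the conditional mean of the latent process is linear, when the laws of the error and of the innovations are unknown. We prove that it does under GARCH-type volatility. A non-linear TARMA-GARCH process plus noise never has the law of an ARMA process with martingale difference innovations plus noise. Under mild additional conditions the same holds for smooth transition models and for nonparametric autoregressions of any order. We construct a test that needs no deconvolution, replicated measurements or volatility model. It is asymptotically valid under ergodicity and finite variances alone, is consistent against all these alternatives, and detects threshold effects at the rate $n^{-1/2}$. A second version has exact asymptotic size under identifiable ARMA-GARCH nulls. We also show that measurement error makes the conditional mean of every autocorrelated ARMA-GARCH series non-linear, so omnibus tests applied directly to the observations reject spuriously.

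## 1 Introduction

Threshold models (Tong and Lim, 1980) describe series whose dynamics change with their level. Before adopting one, an investigator wants evidence that the regimes belong to the phenomenon under study. Two common features of macroeconomic data can imitate such evidence: volatility clustering and measurement error.

The first is well understood. After the test of Chan (1990), heteroskedastic innovations were treated by Wong and Li (1997) and Li and Li (2008). Goracci et al. (2023) considered threshold autoregressive moving-average (TARMA) alternatives, and Angelini et al. (2023) test ARMA-GARCH against TARMA-GARCH. The second feature has been handled by approximation. Chan et al. (2020) note that a threshold autoregression with small measurement error is close to a TARMA process. Angelini et al. (2023) study measurement error by simulation, and suggest that their procedure may also serve as an omnibus test of linearity. Their limit theory, however, requires the *observed* series to be ARMA-GARCH. We show below that this fails as soon as an autocorrelated ARMA-GARCH signal is measured with error.

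The question must therefore be asked of the latent process, and it is not obvious that the data can answer it. Dedecker et al. (2011) estimate noisy autoregressions when the error law is known. The specification tests of Otsu and Taylor (2021) and Song and Yuan (2026) use a known error law or replicated measurements. Two general identification theorems need no such information, but neither applies here. Schennach and Hu (2013) require a smooth regression function and a disturbance independent of the regressor. Gassiat et al. (2022) require a signal with tails lighter than Gaussian, whereas GARCH tails are polynomial.

The main aim of this paper is to solve the latent testing problem. We prove that linearity of the latent conditional mean is identified, and we give a test that is valid for every form of conditional heteroskedasticity and every error law with finite variance. It is consistent against the uniformly invertible TARMA-GARCH models of all orders, and against nonparametric alternatives. To our knowledge, no earlier test has these properties.

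Heteroskedasticity is the source of identification. When volatility is high, the conditional density of the latent series is nearly flat on the scale of the measurement error. The error then blurs the regression function without attenuating it, and a blurred non-linear function remains non-linear. The main work is to isolate such periods without knowing the error law, while controlling the large moving-average terms that they leave behind. High volatility is only a device of the proof: the test uses the whole sample.

Several ingredients are borrowed. Identification through heteroskedasticity is known for linear models (Rigobon, 2003; Lewbel, 2012), where it rests on second moments. Exponential weights for conditional moment tests go back to Bierens (1982) and Hong (1999). Independent errors enter a log characteristic function additively and can be differenced out, as in Ben-Moshe (2021) and Gassiat et al. (2022). Our critical values use the sign changes of Canay et al. (2017).

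Section 2 presents the test, the identification theorem and the null distribution. Section 3 studies power, and Section 4 concludes. All proofs are in the Supplementary Material.

## 2 Test for Threshold Effects with Measurement Error

### 2.1 Notation and preliminaries

We observe
$$Y_t=X_t+\eta_t,\qquad t=1,\dots,n .$$
Write $\mathbf X_t=(X_t,X_{t-1},\dots)$, $m_t=E[X_t\mid\mathbf X_{t-1}]$ and $\varepsilon_t=X_t-m_t$. We call $\ell(x)=\ell_0+\sum_{j\ge1}\ell_jx_j$ *affine* if $\ell_j$ decays geometrically.

Let $\phi(z)=1-\sum_{i=1}^p\phi_iz^i$ and $\theta(z)=1-\sum_{j=1}^q\theta_jz^j$. The parameter $\beta=(\phi_0,\dots,\phi_p,\theta_1,\dots,\theta_q)$ ranges over a compact set $\mathcal B$ on which neither polynomial vanishes for $|z|\le1$. With $B$ the backshift operator, the null hypothesis is
$$H_0:\quad \phi(B)X_t=\phi_0+\theta(B)\varepsilon_t\quad\text{for some }\beta=\beta_0\in\mathcal B .$$
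Equivalently, $m_t=\ell_{\beta_0}(\mathbf X_{t-1})$, where $\ell_\beta$ is the affine function with $\ell_0=\phi_0/\theta(1)$ and $1-\sum_{j\geq1}\ell_jz^j=\phi(z)/\theta(z)$. Only the conditional mean is restricted.

The alternatives have the form
$$X_t=g(X_{t-1},\dots,X_{t-\bar p})+\sum_{i=1}^{\bar p}\phi_i(X_{t-d})X_{t-i}-\sum_{j=1}^{\bar q}\theta_j(X_{t-d})\varepsilon_{t-j}+\varepsilon_t. \tag{1}$$
Here $g$ is measurable, and $\phi_i(\cdot)$, $\theta_j(\cdot)$ are bounded and measurable. The orders $\bar p,\bar q$ and the delay $1\le d\le\bar p$ are arbitrary and unknown.

**Assumptions**

- **A.1** $\{X_t\}$ is strictly stationary and ergodic, with $E[X_t^2]<\infty$ and $E[\varepsilon_t^2]>0$.
- **A.2** $\{\eta_t\}$ is i.i.d. and independent of $\{X_t\}$, with zero mean and finite, possibly zero, variance. Its characteristic function is $\psi$.
- **A.3** $\varepsilon_t=\sigma_tz_t$, where $z_t$ is independent of $\mathbf X_{t-1}$ and has a positive, bounded, continuous density $f$. Moreover $\sigma_t=\sigma(\varepsilon_{t-1},\varepsilon_{t-2},\dots)$, where, for positive constants $C,c_0,c_1,\dots$ and some $\rho_0<1$,
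$$\sigma(u)\ge c_0,\qquad \sigma(u)\ge c_j|u_j|,\qquad|\sigma(u)-\sigma(u')|\le C\sum_{j\ge1}\rho_0^j|u_j-u_j'| .$$
- **A.4** Model (1) holds and is uniformly invertible: the companion matrices $\Theta(u)$ of $(\theta_1(u),\dots,\theta_{\bar q}(u))$ satisfy $\|\Theta(u_1)\cdots\Theta(u_h)\|\le C\rho_0^h$ for all $h,u_1,\dots,u_h$. One of the following also holds.
  - **(T)** $g$, $\phi_i$ and $\theta_j$ depend only on $I(X_{t-d}\le r)$, for some $r$.
  - **(F)** $g$ is bounded, and each $\phi_i(u)$, $\theta_j(u)$ has limits as $u\to\pm\infty$, approached at rate $O(1/|u|)$.
  - **(N)** $|g(x)|\le C(1+|x|)$, the $\phi_i$ and $\theta_j$ are constant, and $f$ has a bounded continuous derivative.

  In cases (F) and (N) we further assume that $\psi$ has no zeros and that the characteristic function of $X_t$ does not vanish on an interval.

Validity of the test needs only A.1 and A.2. Assumption A.3 covers every stationary GARCH model $\sigma_t^2=a_0+\sum a_i\varepsilon_{t-i}^2+\sum b_j\sigma_{t-j}^2$ with non-negative coefficients and $a_0,a_1,b_1>0$. Indeed, its ARCH($\infty$) weights decay geometrically and are at least $a_1b_1^{j-1}$, and Minkowski's inequality gives the Lipschitz bound. Uniform invertibility holds, for instance, if $\sup_u\sum_j|\theta_j(u)|<1$.

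Case (T) is the TARMA model of Angelini et al. (2023), and it needs no condition on characteristic functions. Case (F) includes TARMA models with any number of regimes, as well as logistic and exponential smooth transitions. Case (N) is a nonparametric autoregression with moving-average errors and no smoothness condition on $g$.

For $s\in\mathbb R^k$, $k\ge2$, let $s^{(j)}$ be $s$ with all coordinates but the $j$th set to zero. For functions $A,\Phi$ on $\mathbb R^k$ define
$$\mathcal M(A,\Phi)(s)=A(s)\prod_{j=1}^k\Phi(s^{(j)})-\Phi(s)\sum_{j=1}^kA(s^{(j)})\prod_{i\ne j}\Phi(s^{(i)}). \tag{2}$$
Away from the zeros of $\Phi$, this vanishes exactly when $A/\Phi$ is the sum of its values on the coordinate axes. For affine $\ell$ put
$$U_t=Y_t-\ell(\mathbf Y_{t-1}),\qquad e_t(s)=\exp\Big(\mathrm i\sum_{j=1}^ks_jY_{t-j}\Big),\qquad M_\ell=\mathcal M\big(E[U_te_t],E[e_t]\big).$$
The function $M_\ell$ depends only on the law of the observed series. Let $e_t^X$ be $e_t$ with $X$ in place of $Y$, and set $\Phi_X=E[e_t^X]$ and $\Psi(s)=\prod_j\psi(s_j)$. For a square integrable $\Delta_t=\Delta(\mathbf X_{t-1})$ define the linear map
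$$\mathcal L\Delta=\Psi^2\,\mathcal M\big(E[\Delta_te_t^X],\Phi_X\big).$$

**Proposition 1.** *Under A.1–A.2, $M_\ell=\mathcal L\Delta$ with $\Delta_t=m_t-\ell(\mathbf X_{t-1})$. In particular, $M_{\ell_{\beta_0}}=0$ under $H_0$.*

### 2.2 Identification

Our main result is the converse.

**Theorem 2.** *Under A.1–A.4, for every affine $\ell$,*
$$M_\ell=0\quad\Longleftrightarrow\quad m_t=\ell(\mathbf X_{t-1})\ \text{ a.s.}$$
*Hence, if $m_t$ is not affine, $\{Y_t\}$ does not have the law of any series $\{X_t'+\eta_t'\}$ satisfying A.1, A.2 and $H_0$, whatever its orders, heteroskedasticity and error law.*

Assumption A.3 cannot simply be dropped. Let $X_t'$ be the symmetric Markov chain on $\{-1,1\}$ with $E[X_t'\mid\mathbf X'_{t-1}]=X'_{t-1}/2$. Let $X_t=X_t'+\zeta_t$, with $\zeta_t$ i.i.d. uniform on $(-1/2,1/2)$ and independent of the chain. Then $m_t=\operatorname{sign}(X_{t-1})/2$, which is a threshold autoregression. Yet $X_t+\eta_t=X_t'+(\zeta_t+\eta_t)$ is a linear autoregression plus noise, so no test can detect this threshold.

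### 2.3 The Null Distribution

Let $\mu$ be the measure on the disjoint union of the spaces $\mathbb R^k$, $k\ge2$, that equals $2^{-k}N(0,I_k)$ on $\mathbb R^k$. We regard $\mathcal H=L^2(\mu;\mathbb C)$ as a real Hilbert space with norm $\|\cdot\|$.

Fix $K\ge2$ and take $K$ consecutive blocks of length $n_0=\lfloor n/K\rfloor$. Let $\hat M_\kappa(\beta)$ be $M_{\ell_\beta}$ with expectations replaced by averages over block $\kappa$, setting $Y_t=0$ for $t\le0$. For $\omega\in\{-1,1\}^K$ put $S_\omega(\beta)=\sum_\kappa\omega_\kappa\hat M_\kappa(\beta)$, and write $\mathbf 1=(1,\dots,1)$. Our first $p$-value is
$$p_n^*=\sup_{\beta\in\mathcal B}\,2^{-K}\#\{\omega:\|S_\omega(\beta)\|\ge\|S_{\mathbf 1}(\beta)\|\}. \tag{3}$$
Next, let $\hat\beta$ minimise $\|S_{\mathbf 1}(\beta)\|$ over $\mathcal B$. Let $\hat\Pi$ be the projection on the orthogonal complement of the partial derivatives of $S_{\mathbf 1}$ at $\hat\beta$. Our second $p$-value is
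$$p_n=2^{-K}\#\{\omega:\|\hat\Pi S_\omega(\hat\beta)\|\ge\|S_{\mathbf 1}(\hat\beta)\|\}. \tag{4}$$
Clearly $p_n\le p_n^*$. The level $\alpha\in(0,1)$ is a multiple of $2^{1-K}$; for example, $K=10$ allows $\alpha=25/512$. Neither test searches over a threshold or a delay.

We call the null *regular* if A.3 holds, $\beta_0$ is interior to $\mathcal B$, and the usual identifiability condition is met. That is, when $pq>0$, the polynomials $\phi$ and $\theta$ are coprime and $(\phi_p,\theta_q)\ne(0,0)$.

**Theorem 3.** *Assume A.1, A.2 and $H_0$.*

*(i) $\limsup_n\Pr(p_n^*\le\alpha)\le\alpha$.*

*(ii) If the null is regular, then $\Pr(p_n\le\alpha)\to\alpha$, and $\sqrt n(\hat\beta-\beta_0)$ converges in law to a centred Gaussian vector.*

Part (i) requires neither mixing nor identification of $\beta_0$. Part (ii) includes $q\ge p$, where adding white noise gives another ARMA$(p,q)$ spectrum and second moments cannot recover the moving-average coefficients.

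## 3 Asymptotic Performance

### 3.1 Power

**Theorem 4.** *Assume A.1–A.4. If $H_0$ is false, then $\Pr(p_n\le p_n^*\le\alpha)\to1$.*

For local alternatives, fix a regular null, a delay $d$, a threshold $r$ and a non-zero vector $(\varphi_0,\dots,\varphi_p,\vartheta_1,\dots,\vartheta_q)$. Let $\{X_t^{(n)}\}$ satisfy A.1 and
$$\phi(B)X_t^{(n)}=\phi_0+\theta(B)\varepsilon_t+\tau_n\Big(\varphi_0+\sum_{i=1}^p\varphi_iX^{(n)}_{t-i}-\sum_{j=1}^q\vartheta_j\varepsilon_{t-j}\Big)I(X^{(n)}_{t-d}\le r). \tag{5}$$
Its innovation process $\{\varepsilon_t\}$ has the same law as under the null, and it is observed with errors of a fixed law satisfying A.2.

**Theorem 5.** *If $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$, then $\Pr(p_n\le p_n^*\le\alpha)\to1$ under (5).*

Threshold effects are thus detected at the parametric rate, even when the error is Gaussian and deconvolution rates are typically logarithmic.

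### 3.2 Tests that Ignore Measurement Error

**Corollary 6.** *Assume A.1–A.3 and $H_0$. If $m_t$ is not constant and $E[\eta_t^2]>0$, then $E[Y_t\mid\mathbf Y_{t-1}]$ is not affine.*

In particular, $\{Y_t\}$ is not an invertible ARMA-GARCH process of any order. A test that is consistent against non-linearity of the observed conditional mean therefore rejects with probability tending to one, although the latent process is linear. Such a test cannot be both omnibus and robust to measurement error. The corollary does not give the limiting rejection rate of a directional test such as that of Angelini et al. (2023).

## 4 Conclusions

Non-linearity in the conditional mean can be separated from both heteroskedasticity and measurement error using one series, without modelling either. Persistent volatility, which complicates the classical tests, is what makes the separation possible.

The results are asymptotic, and we have not studied finite samples or estimation of the threshold. The errors are assumed serially independent. Theorem 3(i) covers homoskedastic and finite-order ARCH innovations, but our power theorems do not, because A.3 requires volatility to respond to shocks at every lag.

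# Supplementary Material

## S.1 Proofs

### Proof of Proposition 1

Put $\tilde\psi(u)=E[\eta_te^{\mathrm iu\eta_t}]$ and $\tilde\Psi(s)=-\sum_{j=1}^k\ell_j\tilde\psi(s_j)\prod_{i\ne j}\psi(s_i)$. We have $U_t=\varepsilon_t+\Delta_t+\eta_t-\sum_{j\ge1}\ell_j\eta_{t-j}$. Conditioning on the whole latent path $X$ gives
$$E[e_t\mid X]=\Psi e_t^X,\qquad E[U_te_t\mid X]=\{\Psi(\varepsilon_t+\Delta_t)+\tilde\Psi\}e_t^X. \tag{S1}$$
Since $\psi(0)=1$ and $\tilde\psi(0)=0$, we have $\tilde\Psi(s)=\sum_j\tilde\Psi(s^{(j)})\prod_{i\ne j}\Psi(s^{(i)})$. Substitution in (2) shows that, for arbitrary functions $A$ and $\Phi$,
$$\mathcal M(\Psi A+\tilde\Psi\Phi,\Psi\Phi)=\Psi^2\mathcal M(A,\Phi). \tag{S2}$$
Take expectations in (S1), use $E[\varepsilon_te_t^X]=0$, and apply (S2). ∎

### Proof of Theorem 2

Write $x=(x_1,x_2,\dots)$ for $(X_{-1},X_{-2},\dots)$ and $x_{>j}=(x_{j+1},x_{j+2},\dots)$. Finite vectors carry the maximum norm. The positive constants $c,C$ may change between lines and never depend on the scale $N$ introduced below.

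We say that $\Delta$ is of *coefficient type* if
$$\Delta(x)=\sum_{j\ge1}\{P_j(x)x_j+b_j(x)\}, \tag{S3}$$
where, for some $\rho_0<1$:

- $P_j$ and $b_j$ depend on finitely many coordinates and are bounded by $C\rho_0^j$;
- there are functions $P_j^\pm$, not involving $x_j$, with $|P_j-P_j^\pm|\le C\rho_0^j/|x_j|$ for $\pm x_j>0$.

It is of *threshold type* if, in addition, $P_j$ and $b_j$ depend only on the indicators $I(x_i\le r)$.

Iterating (1) gives $m_0=m(x)$, where
$$m(x)=-\sum_{h\ge1}\varkappa_hx_h+\sum_{h\ge0}\varkappa_h\Big\{g(x_{h+1},\dots,x_{h+\bar p})+\sum_{i=1}^{\bar p}\phi_i(x_{h+d})x_{h+i}\Big\}. \tag{S4}$$
Here $\varkappa_0=1$, and $\varkappa_h$ is the $(1,1)$ entry of $\Theta(x_d)\cdots\Theta(x_{d+h-1})$. Each coordinate enters $\varkappa_h$ and $\varkappa_h\phi_i(x_{h+d})$ through at most one factor. Hence $m$ is of coefficient type in case (F), and of threshold type in case (T).

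Theorem 2 follows from Proposition 1 and part (i) of the next result. Part (ii) serves Theorems 3 and 5.

**Proposition S.1.** *Assume A.1–A.3. Then $\mathcal L\Delta=0$ implies $\Delta=0$ a.s. in each of two situations:*

*(i) A.4 holds and $\Delta=m-\ell$ with $\ell$ affine;*

*(ii) $H_0$ holds and $\Delta$ is of threshold type.*

In situation (ii), A.4(T) holds with constant coefficients. In both situations we can therefore choose $\rho<1$, larger than all the geometric rates above, and $C_0\ge1$, such that
$$|m(x)|,\ \varsigma(x),\ |\Delta(x)|\le C_0V(x),\qquad V(x)=1+\sup_j\rho^j|x_j| .$$
Here $\varsigma(x)$ is $\sigma_0$ expressed through $\varepsilon_{-j}=x_j-m(x_{>j})$. The conditional density of $(x_a,\dots,x_b)$ given $x_{>b}$ is
$$\pi_{a,b}=\prod_{j=a}^b\frac1{\varsigma(x_{>j})}f\Big(\frac{x_j-m(x_{>j})}{\varsigma(x_{>j})}\Big). \tag{S5}$$
Thus finite-dimensional laws are equivalent to Lebesgue measure. Also, a non-zero affine function of $x$ is a.s. non-zero, as one sees by conditioning on the coordinates after its first non-zero slope.

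We need three lemmas. The first builds smooth weights that force high volatility even when one factor is deleted.

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to one on $[-2,2]$ and supported in $[-3,3]$. Given $k\ge1$ and $L$, let $w_j(u)=\chi(u-L)$ for $j\in\{k+1,k+\bar p+2\}$, and $w_j(u)=\chi(\rho^ju)$ for the other $j>k$. Put
$$W=\prod_{j>k}w_j(x_j/N),$$
and let $W^{(j)}$ be this product without its $j$th factor.

**Lemma S.2.** *For $L$ large enough, the following hold along some sequence $N\to\infty$.*

*(a) If $W^{(j)}>0$ for some $j$, then $\varsigma(x_{>i})\ge cN$ for $1\le i\le k$. Hence any $h$ of the variables $x_1,\dots,x_k$ have conditional density at most $CN^{-h}$ given $x_{>k}$.*

*(b) If $W>0$, then $V(x_{>k})\le CN$. For each $M$, moreover, $\pi_{a,k}\ge c_MN^{-(k-a+1)}$ when $|x_a|,\dots,|x_k|\le MN$.*

*(c) $EW\ge cN^{-C}$ and $\sup_jEW^{(j)}\le C\,EW$.*

*Proof.* The groups of indices $\{k+1,\dots,k+\bar p+1\}$ and $\{k+\bar p+2,\dots,k+2\bar p+2\}$ are disjoint, so deleting a factor leaves one of them intact. Let $h$ be its first index. Then $x_h\ge(L-3)N$, while $|x_{h+1}|,\dots,|x_{h+\bar p}|\le CN$ with $C$ independent of $L$. For large $L$, equation (1) forces
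$$\max_{0\le i\le\bar q}|\varepsilon_{-h-i}|\ge cN. \tag{S6}$$
By A.3, this gives the bound on $\varsigma$. In (S5), bound the factors of the chosen variables by $C/N$ and integrate the others, most recent first. This proves (a). Part (b) follows because $f$ is bounded below on compact sets.

For (c), write $V_t=V(\mathbf X_t)$. Say that time $t$ is *at scale* $R\ge1$, with constant $D$, if $V_t\le DR$ and $|\varepsilon_{t-i}|\ge R/D$ for some $0\le i\le D$. As in (b), the conditional density of $(X_{t+1},\dots,X_{t+h})/R$ is then bounded below on each compact set, by a constant not depending on $R$.

Say that a *jump* of size $|X_t|$ occurs at $t$ if $|X_t|\ge2C_0V_{t-1}$. Then $|\varepsilon_t|\ge|X_t|/2$ and $V_t\le2|X_t|$, so $t$ is at scale $|X_t|$. Conversely, a time at scale $R$ is followed by a jump of size greater than $2R$ with conditional probability at least $c(D)>0$.

Let $J(N)>0$ be the probability of a jump of size greater than $N$ at a given time. The last two facts give $J(2N)\ge cJ(N)$, so $J(N)\ge cN^{-C}$. Since $NJ(N)\to0$, there is a sequence $N\to\infty$ with $J(2N)\le J(N)/2$. We work along it.

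With probability at least $J(N)/2$, a jump of size in $(N,2N]$ occurs at time $-(k+\bar p+3)$. All factors of $W$ with $j\ge k+\bar p+3$ then equal one. The remaining factors equal one with conditional probability at least $c$. Hence $EW\ge cJ(N)$.

Finally, on $\{W^{(j)}>0\}$ we have $V(x_{>j})\le C_1\rho^{-j}N$, with $C_1\geq1$ independent of $j$. If $|x_j|>2C_0C_1\rho^{-j}N$, there is a jump of size greater than $N$ at time $-j$, which has probability $J(N)$. Otherwise $V(x_{>k})\le CN$, and (S6) puts time $-k-1$ at scale $N$, with a constant independent of $j$. That event has probability at most $CJ(N)$. Thus $EW^{(j)}\le CJ(N)$. ∎

Write $\Phi_X(u)=E[e^{\mathrm iuX_t}]$ for scalar $u$. Choose $\delta_0>0$ such that $|\psi|$ and $|\Phi_X|$ exceed $1/2$ on $(-\delta_0,\delta_0)$. Let $\Omega=\mathbb R$ in cases (F) and (N), and $\Omega=(-\delta_0,\delta_0)$ otherwise. A Schwartz function on $\mathbb R^h$ is *band-limited* if its Fourier transform has compact support in $\Omega^h$. Band-limited probability densities exist: normalise the squared modulus of a function with small spectrum.

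**Lemma S.3.** *Suppose $\mathcal L\Delta=0$. Let $S,T\subset\{1,\dots,k\}$ be disjoint. Let $F$ be a band-limited function of $(x_j)_{j\in S}$, and let $H=\prod_{j\in T}\chi(x_j/N-M_j)$ with fixed $M_j$. Then*
$$E[\Delta FHW]=E[(\Lambda F)HW]+O(N^{-|S|-1}EW). \tag{S7}$$
*Here $\Lambda F=\sum_{j\in S}\int F(\dots,x_j+u,\dots)\nu_j(u)\,du$, for some $\nu_j\in L^1(\mathbb R)$ with zero integral, not depending on $N$. In particular,*
$$E[\Delta FHW]=O(N^{-|S|}EW). \tag{S8}$$
*If $S$ is empty, read $F=1$ and $\Lambda F=0$.*

*Proof.* Put $A(s)=E[\Delta e^{\mathrm is\cdot x}]$. Evaluating $\mathcal L\Delta$ at $s=0$ gives $E\Delta=0$. On $O=\{u\in\Omega:\Phi_X(u)\ne0\}$ define $\lambda_j(u)=E[\Delta e^{\mathrm iux_j}]/\Phi_X(u)$. These functions are $C^1$. By the Cauchy–Schwarz inequality, $|\lambda_j(u)|\le C|u|$ on $(-\delta_0,\delta_0)$, uniformly in $j$. The hypothesis says that
$$A(s)=\Phi_X(s)\sum_j\lambda_j(s_j) \tag{S9}$$
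whenever all coordinates of $s$ lie in $O$.

We extend (S9) to $\Omega$, which needs an argument only when $\Omega=\mathbb R$. Fix $j$ and $u$, and let $\hat f$ be the characteristic function of $z_t$. Then
$$E[e^{\mathrm iux_j}\mid x_{>j}]=e^{\mathrm ium(x_{>j})}\hat f(u\varsigma(x_{>j})).$$
The support of $\sigma_t$ contains a half-line, since $\sigma$ is continuous and unbounded in its first argument. If the last display vanished a.s., $\hat f$ would have compact support. Because $\sigma_t\ge c_0$, so would the characteristic function of $X_t$, contrary to A.4.

Hence $\Phi_X(s)\ne0$ for some $s$ with $s_j=u$. As $O$ is dense, we may take the other coordinates in $O$. Then $A/\Phi_X-\sum_{i\ne j}\lambda_i(s_i)$ is a $C^1$ extension of $\lambda_j$ near $u$. By density these extensions agree, and (S9) holds everywhere by continuity.

On the relevant compact set, $\lambda_j$ agrees with a compactly supported $C^1$ function vanishing at zero. Such a function equals $\int e^{\mathrm isu}\nu_j(u)\,du$ with $\nu_j\in L^1$ and $\int\nu_j=0$. Thus $\Lambda F=\sum_{j\in S}\Lambda_jF$, where $\Lambda_j$ is the Fourier multiplier $\lambda_j(s_j)$.

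Write $HW=\prod_jg_j(x_j)$. Multiply the Fourier transform of each $g_j$ by a fixed smooth cutoff, equal to one near zero and supported in $(-\delta_0,\delta_0)$, and call the result $\tilde g_j$. Each $g_j$ is a translate of $\chi$ dilated by a factor of at least $cN\rho^{-j}$. Fourier inversion therefore gives, for every $a\geq1$,
$$\|\tilde g_j-g_j\|_\infty\le C_a(\rho^j/N)^a,\qquad\|\Lambda_j\tilde g_j\|_\infty\le C\rho^j/N .$$
Integrate (S9) against the Fourier transform of $F\prod_{j\le h}\tilde g_j$. This yields
$$E\Big[(\Delta F-\Lambda F)\prod_{j\le h}\tilde g_j\Big]=\sum_{j\le h}E\Big[F\,(\Lambda_j\tilde g_j)\prod_{i\le h,\,i\ne j}\tilde g_i\Big].$$
Replacing $\tilde g$ by $g$ in the products costs $O(N^{-a})$, uniformly in $h$. Let $h\to\infty$. By Lemma S.2(a) and (c), the $j$th term on the right is then at most $C\rho^jN^{-|S|-1}EW$ in modulus. For large $a$, part (c) also absorbs the $O(N^{-a})$ error. This proves (S7). Since $\Lambda F\in L^1$, part (a) gives (S8). ∎

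**Lemma S.4.** *Let $v=(x_a,\dots,x_b)$ and $y=(x_{b+1},\dots,x_k)$, where $y$ may be empty. Suppose that, a.s., each $m(x_{>i})$ with $a\le i\le b$ is within $C(1+|v|+|y|)$ of a function of $x_{>b}$. If $G(v,y)$ is integrable and $\int G\,dv=0$, then*
$$E[GW]=o(N^{-(k-a+1)}EW).$$

*Proof.* The hypothesis passes to $\varepsilon_{-i}=x_i-m(x_{>i})$, and then to $\varsigma(x_{>i})$ by the Lipschitz bound in A.3. Suppose $W>0$ and $(v,y)$ lies in a bounded set. Then $m(x_{>i})/N$ is bounded and $\varsigma(x_{>i})/N\in[c,C]$, and both are within $O(1/N)$ of functions of $x_{>b}$.

Since $f$ is uniformly continuous on compact sets, $N^{b-a+1}\pi_{a,b}=\bar\pi+o(1)$ uniformly, where $\bar\pi$ is a uniformly bounded function of $x_{>b}$. The term $\bar\pi$ contributes nothing to $\iint G\,\pi_{a,b}\,\pi_{b+1,k}\,dv\,dy$. Lemma S.2(a) and dominated convergence deal with the remainder. ∎

*Proof of Proposition S.1.* Steps 1 and 2 treat cases (T) and (F) and situation (ii), where $\Delta$ has the form (S3). Step 3 treats case (N).

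**Step 1: $P_j^\pm=0$ almost everywhere.** Suppose not. Choose $k\ge\max(j,2)$ so that $P_j$ depends only on $x_1,\dots,x_k$, and let $x'$ be these coordinates without $x_j$. We treat the case where $P_j^+\ge\delta>0$ on a set $\mathcal E\subset\mathbb R^{k-1}$ of positive measure. The other signs are symmetric.

If $W>0$, $x'\in\mathcal E$, $|x'|\le7N$ and $\chi(x_j/N-M)>0$ with $M>3$, then
$$\Delta\ge\delta(M-3)N-CN,$$
where $C$ does not depend on $M$. Fix $M$ so that the right side is at least $N$.

For threshold type, take $\mathcal E$ to be an orthant with vertex $(r,\dots,r)$. Let $S$ be empty and $H=\chi(x_j/N-M)\prod_{i\ne j}\chi(x_i/N\mp4)$, with signs selecting that orthant. Lemma S.2(b) gives $E[\Delta HW]\ge cN\,EW$, contradicting (S8).

In case (F), take $\mathcal E$ bounded, $S=\{1,\dots,k\}\setminus\{j\}$ and $H=\chi(x_j/N-M)$. Since $\Omega=\mathbb R$, we can concentrate a band-limited density $F$ at a density point of $\mathcal E$. This makes $\epsilon=\int_{\mathcal E^c}F$ as small as we wish. On the support of $HW$ we have $|\Delta|\le C(N+|x'|)$. Lemma S.2(a) and (b) therefore give
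$$E[\Delta FHW]\ge N^{2-k}\{c(1-\epsilon)-C\epsilon-o(1)\}EW,$$
with $c,C$ independent of $F$. For small $\epsilon$ this contradicts (S8), because $|S|=k-1$.

**Step 2: $\Delta=0$.** By Step 1, the $j$th term of (S3) is a.s. bounded by $C\rho_0^j$. So $\Delta$ is essentially bounded, and is a uniform limit, outside a null set, of functions of finitely many coordinates.

Suppose $\Delta\ne0$ with positive probability. Up to a change of sign, there are $k$, $\delta>0$ and a set $\mathcal E\subset\mathbb R^k$ of positive measure such that $\Delta\ge\delta$ a.s. on $\{(x_1,\dots,x_k)\in\mathcal E\}$. For threshold type, Step 1 gives $P_j=0$ for all $j$, and $\mathcal E$ can be taken to be an orthant.

Choose a band-limited density $F$ on $\mathbb R^k$ with $\int_{\mathcal E^c}F$ small. For threshold type, translate a fixed one far into the orthant. In case (F), concentrate it at a density point. Lemma S.2(a) and (b) give
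$$E[\Delta FW]\ge cN^{-k}EW .$$
On the other hand, $m$ is now affine up to an essentially bounded term, in both situations (i) and (ii). Lemma S.4 thus applies with $v=(x_1,\dots,x_k)$ and $G=\Lambda F$. Together with (S7), it gives $E[\Delta FW]=o(N^{-k}EW)$, a contradiction.

**Step 3: case (N).** Absorb the constant $\phi_i$ into $g$. If $g$ is affine almost everywhere, we are in case (T). Otherwise let $l$ be the first index for which the distributional derivative $\partial_lg$ is not constant. After a change on a null set,
$$g=\sum_{i<l}\alpha_ix_i+\gamma(v),\qquad v=(x_l,\dots,x_{\bar p}),$$
where $\gamma$ has at most linear growth. We derive a contradiction.

Let $\mathcal D$ be the space of linear combinations, with coefficients decaying at a geometric rate below $\rho$, of the constant $1$, the $x_i$ with $i>l$, and the $\gamma(x_{l+h},\dots,x_{\bar p+h})$ with $h\ge1$. The $\varkappa_h$ in (S4) are now constant. Hence $\Delta-\gamma(v)$ lies in $\operatorname{span}(x_1,\dots,x_l)+\mathcal D$, and $m(x_{>i})$ lies in $\operatorname{span}(x_{i+1},\dots,x_l)+\mathcal D$ for $1\le i<l$. Integrating out $x_1,\dots,x_{l-1}$ in turn gives
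$$E[\Delta\mid x_l,x_{l+1},\dots]=\gamma(v)+\alpha' x_l+D,\qquad D\in\mathcal D .$$

Take $k=2\bar p$ and $y=(x_{\bar p+1},\dots,x_{k})$. Every term of $D$, or of $m(x_{>i})$ with $l\le i\le\bar p$, that involves $v$ depends only on $(v,y)$. So these functions are within $C(1+|v|+|y|)$ of functions of $x_{>\bar p}$, and Lemma S.4 applies.

Band-limited functions with zero integral are dense among Schwartz functions with zero integral. Since $\partial_l\gamma$ is not constant, there is a real band-limited $F_1(v)$ with $\int F_1=0$ and $\int\gamma\,\partial_lF_1=1$. Let $F_2(y)$ be a band-limited density. Put $F=(\partial_lF_1)F_2$ and $Z_N=N^{-(k-l+1)}EW$. We estimate three terms.

First, $\int F\,dx_l=0$ and $\int\nu_j=0$ imply $\int\Lambda F\,dv=0$. By Lemma S.4, $E[(\Lambda F)W]=o(Z_N)$.

Second, $\int(\gamma+\alpha' x_l)F\,dv=F_2(y)$. By Lemma S.4, we may replace $(\gamma+\alpha' x_l)F$ by $F_2(y)$ times the indicator of a unit cube in $v$, at a cost of $o(Z_N)$. Lemma S.2(b) then gives $E[(\gamma+\alpha' x_l)FW]\ge cZ_N$.

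Third, $D$ may be of order $N$, but it does not involve $x_l$. Integration by parts gives
$$E[DFW]=-E\Big[W\iint F_1F_2\,D\,(\partial_l\pi_{l,\bar p})\,\pi_{\bar p+1,k}\,dv\,dy\Big].$$
The function $D\,\partial_l\pi_{l,\bar p}$ is (S5) with $f$ replaced by $\{D/\varsigma(x_{>l})\}f'$ in its first factor. On $\{W>0\}$ the ratio $D/\varsigma(x_{>l})$ is bounded by $C(1+|v|+|y|)$. For bounded $(v,y)$, it is within $O(1/N)$ of a function of $x_{>\bar p}$ bounded by $C(1+|y|)$. As $f'$ is bounded and continuous and $\int F_1=0$, the proof of Lemma S.4 gives $E[DFW]=o(Z_N)$.

Thus $E[\Delta FW]\ge cZ_N$, whereas (S7) and the first estimate give $E[\Delta FW]=o(Z_N)$. This contradiction completes the proof. ∎

### Proof of Theorem 3

A bar denotes an average over a fixed block, and $k$ is the dimension of $s$. Setting $Y_t=0$ for $t\le0$ changes the averages by $O(k/n)$ in $L^2$, uniformly in $\beta$ and $s$, so we may use the stationary versions.

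The coefficients $\ell_j$ of $\ell_\beta$ and their derivatives in $\beta$ decay geometrically, uniformly near $\mathcal B$. Also, $\hat M_\kappa$ is affine in these coefficients. The process $(X_t,\eta_t)$ is ergodic. The ergodic theorem and dominated convergence therefore give
$$\sup_\beta\|\hat M_\kappa(\beta)-M_{\ell_\beta}\|=o_p(1), \tag{S10}$$
and likewise for first derivatives.

**An expansion.** With $\Delta_t=m_t-\ell_\beta(\mathbf X_{t-1})$, define
$$v_t=e_t-\Psi e_t^X,\qquad u_t=U_te_t-(\Psi\Delta_t+\tilde\Psi)e_t^X .$$
Then $u_t=u_t^\circ-\ell_0v_t-\sum_{j\ge1}\ell_ju_t^j$, where
$$u_t^\circ=Y_te_t-m_t\Psi e_t^X,\qquad u_t^j=Y_{t-j}e_t-E[Y_{t-j}e_t\mid X].$$
Let $\mathcal G_t$ be generated by $(X_i,\eta_i)_{i\le t}$. The variables $v_t,u_t^\circ,u_t^j$ are $\mathcal G_t$-measurable and bounded in $L^2$, uniformly in $s$ and $j$. They have zero conditional mean given $\mathcal G_{t-h}$ for $h=\max(k,j)+1$.

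Any such variable $\zeta_t$ has the decomposition of Gordin (1969),
$$\zeta_t=d_t+r_{t-1}-r_t,\qquad r_t=\sum_{i=1}^{h-1}E[\zeta_{t+i}\mid\mathcal G_t].$$
Here $d_t$ is a stationary ergodic martingale difference, and $d_t,r_t$ have $L^2$ norms at most $Ch$. Summing over $j$ gives a decomposition of the same kind for $u_t$, and
$$E|\bar v|^2+E\sup_\beta|\bar u|^2\le Ck^2/n .$$

Put $A_n=\overline{\Delta e^X}$ and $\Phi_n=\overline{e^X}$. Then $\overline{Ue}=\Psi A_n+\tilde\Psi\Phi_n+\bar u$ and $\bar e=\Psi\Phi_n+\bar v$. Identity (S2) holds for the random functions $A_n,\Phi_n$. Changing one factor at a time in (2), starting with the first argument, we obtain
$$\hat M_\kappa(\beta)=\Psi^2\mathcal M(A_n,\Phi_n)+R_n(\beta). \tag{S11}$$
The remainder is a linear combination of $\bar u$ and $\bar v$ evaluated at $s,s^{(1)},\dots,s^{(k)}$. Its coefficients are bounded by $Ck(1+\overline{|\Delta|})$. Hence $\sup_\beta\|R_n(\beta)\|=O_p(n^{-1/2})$, uniformly over models with bounded second moments.

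**The null limit.** At $\beta_0$ we have $A_n=0$, so $\hat M_\kappa(\beta_0)=R_n(\beta_0)$. No rate of convergence is needed for $\Phi_n$. The coefficients in $R_n$ are bounded by $Ck$ and converge in probability to constants.

For each $s$, the variables $n|\bar u|^2$ and $n|\bar v|^2$ are uniformly integrable, by the martingale central limit theorem and convergence of the variances. Dominated convergence in $s$ lets us replace the coefficients by their limits. Thus $\hat M_\kappa(\beta_0)=\bar\zeta+o_p(n^{-1/2})$ in $\mathcal H$, where $\zeta_t$ is $\mathcal M(u_t,\Psi\Phi_X)$ plus a fixed linear function of $v_t$.

This $\zeta_t$ has a Gordin decomposition that is square integrable in $\mathcal H$. Partial sums of stationary ergodic martingale differences with finite variance, scaled by $\sqrt n$, converge to Brownian motion (Billingsley, 1968, Theorem 23.1). Apply this to finite-dimensional projections, whose complements have uniformly small second moments. We get
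$$\sqrt{n_0}\,\big(\hat M_\kappa(\beta_0)\big)_{\kappa\le K}\Rightarrow(\xi_\kappa)_{\kappa\le K}, \tag{S12}$$
with $\xi_\kappa$ i.i.d. centred Gaussian in $\mathcal H$.

By (S1), $E[\zeta_t\mid X]=\varepsilon_tQ_t$, where $Q_t=\Psi^2\mathcal M(e_t^X,\Phi_X)$. This is a martingale difference. By Jensen's inequality, the covariance of $\xi_1$ dominates that of $\varepsilon_tQ_t$. Since $Q_t$ is continuous in $s$ and $Q_t(0)=1-k$, this covariance is not zero.

Under A.3 it has infinite rank. Otherwise $Q_t$ would lie a.s. in a fixed finite-dimensional space. Its restriction to $\mathbb R^2$ is a smooth function of $x=(X_{t-1},X_{t-2})$, which has full support. The mixed derivatives
$$-s_1s_2e^{\mathrm is\cdot x}\,\Psi^2(s)\Phi_X(s_1)\Phi_X(s_2),\qquad x\in\mathbb R^2,$$
would then span a finite-dimensional space. This is false, since distinct exponentials are linearly independent near zero.

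**Part (i).** For $\omega'\ne\pm\omega$, the difference $\|\sum\omega_\kappa\xi_\kappa\|^2-\|\sum\omega'_\kappa\xi_\kappa\|^2$ is four times the inner product of two independent Gaussian elements with proportional non-zero covariances. It is therefore a.s. non-zero.

The law of $(\xi_\kappa)$ is invariant under sign changes. So the rank of $\omega=\mathbf 1$ among the $2^{K-1}$ pairs $\pm\omega$ is uniform. By (S12) and the continuous mapping theorem, the term of (3) at $\beta_0$ is at most $\alpha$ with probability tending to $\alpha$. Taking the supremum over $\beta$ can only reduce this probability.

**Part (ii).** By identifiability, $\ell_\beta\ne\ell_{\beta_0}$ for $\beta\ne\beta_0$, and the derivative $\dot\ell$ at $\beta_0$ is injective. We have $M_{\ell_\beta}=\mathcal L(\ell_{\beta_0}-\ell_\beta)$. By Proposition S.1(ii), its only zero is $\beta_0$, and its derivative $\dot M=-\mathcal L\dot\ell$ is injective.

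By (S10), $\hat\beta$ is consistent, hence interior with probability tending to one. The inequality $\|S_{\mathbf 1}(\hat\beta)\|\le\|S_{\mathbf 1}(\beta_0)\|$ and injectivity give $\hat\beta-\beta_0=O_p(n^{-1/2})$. Therefore
$$\hat M_\kappa(\hat\beta)=\hat M_\kappa(\beta_0)+\dot M(\hat\beta-\beta_0)+o_p(n^{-1/2}).$$
The first-order condition is $\hat\Pi S_{\mathbf 1}(\hat\beta)=S_{\mathbf 1}(\hat\beta)$. With $\dot M^*$ the adjoint, it yields
$$\sqrt{n_0}(\hat\beta-\beta_0)\Rightarrow-(\dot M^*\dot M)^{-1}\dot M^*K^{-1}\sum_\kappa\xi_\kappa .$$
Let $\Pi$ project on the orthogonal complement of the range of $\dot M$. Then $\hat\Pi\to\Pi$ in probability, and $\sqrt{n_0}\,\hat\Pi\hat M_\kappa(\hat\beta)\Rightarrow\Pi\xi_\kappa$ jointly. These limits are i.i.d. Gaussian, and are non-zero because the covariance has infinite rank. The rank argument of part (i) gives $\Pr(p_n\le\alpha)\to\alpha$. ∎

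### Proof of Theorem 4

Suppose that, for some function $M^*:\mathcal B\to\mathcal H$,
$$\|\hat M_\kappa(\beta)-M^*(\beta)\|<\|M^*(\beta)\|/K\quad\text{for all }\kappa,\beta. \tag{S13}$$
Then $\|S_\omega(\beta)\|<(K-1)\|M^*(\beta)\|<\|S_{\mathbf 1}(\beta)\|$ for $\omega\ne\pm\mathbf 1$. Hence $p_n^*=2^{1-K}\le\alpha$.

If $H_0$ is false, Theorem 2 and compactness give $\inf_\beta\|M_{\ell_\beta}\|>0$. By (S10), condition (S13) holds for $M^*(\beta)=M_{\ell_\beta}$ with probability tending to one. ∎

### Proof of Theorem 5

Construct the null process $X$ from the innovations of $X^{(n)}$. Write the last term of (5) as $\tau_nG_t^{(n)}$. Let $G_t=L_tI(X_{t-d}\le r)$ be the same expression computed from $X$. By identifiability, $L_t$ is a non-zero affine function of $\mathbf X_{t-1}$.

We have $\phi(B)(X_t^{(n)}-X_t)=\tau_nG_t^{(n)}$ and $\|G_t^{(n)}\|_{L^2}\le C(1+\|X_t^{(n)}\|_{L^2})$. Hence $\|X_t^{(n)}-X_t\|_{L^2}=O(\tau_n)$. As $\Pr(X_t=r)=0$, also $\|G_t^{(n)}-G_t\|_{L^2}\to0$.

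The function $\Gamma_t=\theta(B)^{-1}G_t$ is of threshold type, and it is not affine. Otherwise $G_t$ would be affine. This is impossible, because $G_t$ is zero with positive probability and non-zero with positive probability.

With $\mathcal L$ computed under the null, put
$$\delta_n(\beta)=|\beta-\beta_0|+\tau_n,\qquad M_n^*(\beta)=\mathcal L(\ell_{\beta_0}-\ell_\beta+\tau_n\Gamma).$$
We claim that $\|M_n^*(\beta)\|\ge c\,\delta_n(\beta)$ for all $\beta$ and large $n$. If not, take a subsequence along which the ratio tends to zero at $\beta_n$, with $\beta_n\to\beta^*$.

- If $\beta^*\ne\beta_0$, then $\mathcal L(\ell_{\beta_0}-\ell_{\beta^*})=0$, contradicting Proposition S.1(ii).
- If $\beta^*=\beta_0$, we may assume $(\beta_0-\beta_n,\tau_n)/\delta_n(\beta_n)\to(h,\tau)\ne0$. Then $\mathcal L(\dot\ell h+\tau\Gamma)=0$, so $\dot\ell h+\tau\Gamma=0$ by Proposition S.1(ii). This forces $\tau=0$ and then $h=0$, again a contradiction.

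Now apply (S11) to $X^{(n)}$, for which
$$\Delta_t=(\ell_{\beta_0}-\ell_\beta)(\mathbf X^{(n)}_{t-1})+\tau_n\theta(B)^{-1}G_t^{(n)} .$$
The function $A_n/\delta_n(\beta)$ is a combination of the block averages of $e_t^{X^{(n)}}$, $X^{(n)}_{t-j}e_t^{X^{(n)}}$ and $G^{(n)}_{t-j}e_t^{X^{(n)}}$. Its coefficients decay geometrically in $j$, uniformly in $\beta$. By the $L^2$ approximations above and the ergodic theorem, each average converges in $L^2$ to the corresponding expectation under the null. Consequently
$$\sup_\beta\frac{\|\hat M_\kappa(\beta)-M_n^*(\beta)\|}{\delta_n(\beta)}=o_p(1)+O_p\Big(\frac1{\sqrt n\,\tau_n}\Big)=o_p(1).$$
With the claim, (S13) holds for $M_n^*$ with probability tending to one. ∎

### Proof of Corollary 6

Suppose $E[Y_t\mid\mathbf Y_{t-1}]=\ell(\mathbf Y_{t-1})$ with $\ell$ affine. Then $E[U_te_t]=0$, so $M_\ell=0$. Theorem 2 gives $\ell=\ell_{\beta_0}$, and (S1) gives $\tilde\Psi\Phi_X=0$.

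Since $m_t$ is not constant, $\ell_j\ne0$ for some $j\ge1$. Evaluating on the $j$th axis shows that $\tilde\psi=-\mathrm i\psi'$ vanishes near zero. Hence $E[\eta_t^2]=0$, a contradiction. ∎
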